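\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{\mathbb S^{n-1}}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\KG}{\mathcal K^G}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The $L_p$-Minkowski problem by a midpoint inequality]
{The $L_p$-Minkowski problem for $-n<p<0$ and $0<p<1$\\ by a midpoint inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 35J96}
\keywords{$L_p$-Minkowski problem, Monge-Amp\`ere equation, Wulff shape}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bianchi, B\"or\"oczky, Colesanti and Yang that, for
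$p\in(-n,0)$, every non-trivial measure on $\sfe$ with density in $L_{\frac n{n+p}}$ is an
$L_p$-surface area measure, including the version with a symmetry group. A midpoint inequality
yields the Euler-Lagrange equation of the usual min-max problem even if the optimal center is a
boundary point, so neither the functional nor the measure has to be approximated. Their theorem
for $p\in(0,1)$ is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, with origin $o$, scalar product $\langle\cdot,\cdot\rangle$ and volume $V$.
By a \emph{convex body} we mean a compact convex set with interior points, and $\mathcal K_0^n$
is the class of those that contain $o$, possibly on the boundary. The support function of a convex
body $K$ is $h_K(u)=\max_{x\in K}\langle x,u\rangle$. At $\HH$-almost every $x\in\partial K$ there
is just one exterior unit normal $\nu_K(x)$, and the \emph{surface area measure} $S_K$ is the image
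on $\sfe$ of the Hausdorff measure $\HH$ under $\nu_K$. For $p<1$ and $K\in\mathcal K_0^n$,
Lutwak's \emph{$L_p$-surface area measure} is
$$
dS_{K,p}=h_K^{1-p}\,dS_K .
$$
It satisfies $S_{sK,p}=s^{n-p}S_{K,p}$ for $s>0$.

\medskip
\noindent\textbf{$L_p$-Minkowski problem:} Which finite Borel measures $\mu$ on $\sfe$ are of the
form $S_{K,p}$ with $K\in\mathcal K_0^n$?
\medskip

If $d\mu=f\,d\HH$, this asks for a weak solution of the Monge-Amp\`ere equation
$h^{1-p}\det(\nabla^2h+hI)=f$ on the sphere. The case $p=1$ is Minkowski's classical problem
(see Schneider \cite{Sch}). For $p>1$ we refer to Lutwak \cite{Lut}, Chou and Wang \cite{CW}, and
Hug, Lutwak, Yang and Zhang \cite{HLYZ}. For $p=0$, which is not treated here, see B\"or\"oczky,
Lutwak, Yang and Zhang \cite{BLYZ} and Chen, Li and Zhu \cite{CLZ0}.

For $p\in(-n,0)$, Chou and Wang \cite{CW} found a solution when $f$ lies between two positive
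constants, and discrete measures were studied by Zhu \cite{Zhu} and Shan \cite{Shan}. Our main
purpose is a short proof of the following result, which is Theorem~1.5 of \cite{BBCY}.

\begin{theorem}[Bianchi, B\"or\"oczky, Colesanti and Yang]
\label{thm-neg}
Let $-n<p<0$, and let $d\mu=f\,d\HH$, where $f\in L_{\frac n{n+p}}(\sfe)$ is non-negative and has
positive integral. Then $\mu=S_{K,p}$ for some $K\in\mathcal K_0^n$. If a closed subgroup $G$ of
$O(n)$ preserves $\mu$, then there is such a $K$ that is preserved by $G$.
\end{theorem}

For $p\in(0,1)$, Chen, Li and Zhu \cite{CLZ} solved the problem for all measures whose support
spans $\R^n$. Our method also gives their result, and with it the extension obtained in
Theorem~1.3 of \cite{BBCY}.

\begin{theorem}[Chen, Li and Zhu; Bianchi, B\"or\"oczky, Colesanti and Yang]
\label{thm-pos}
Let $0<p<1$, let $\mu$ be a non-zero finite Borel measure on $\sfe$, and let $L$ be the linear hull
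of $\supp\mu$. Suppose that $L=\R^n$, or that the positive hull of $\supp\mu$ is not all of $L$.
Then $\mu=S_{K,p}$ for some $K\in\mathcal K_0^n$. If a closed subgroup $G$ of $O(n)$ preserves
$\mu$ and fixes $L^\bot$ pointwise, then there is such a $K$ that is preserved by $G$.
\end{theorem}

The variational approach to these theorems goes back to \cite{CW}. One minimizes
\begin{equation}
\label{minmax}
K\mapsto\max_{\xi\in K}\ \frac1p\int_{\sfe}h_{K-\xi}^p\,d\mu
\end{equation}
over convex bodies of volume one. The difficulty is the first variation. The best center $\xi$
moves with $K$, and it may lie on $\partial K$, where $h_{K-\xi}^{p-1}$ blows up. Moreover, the
support function of a perturbed body need not equal the function used to define that body.

In \cite{BBCY}, a penalty keeps the center in the interior. The center is shown to vary
differentiably, and the minimizer is shown to be quasi-smooth. Two limits follow, the first to
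remove the penalty and the second to pass from densities between positive constants to general
ones. The Orlicz version in \cite{BBC} follows the same plan. B\"or\"oczky and Guan \cite{BG} gave
another proof of existence, which rests on Andrews' theorem \cite{And} on anisotropic Gauss
curvature flows and on approximation by smooth densities. Ivaki \cite{Iva} obtained solutions by
iterating a curvature image operator, for positive continuous $f$, provided that $f$ is even or
$p\le 1-n$.

Here we treat \eqref{minmax} directly, for the given measure. Let $K$ be a minimizer with best
center $o$, and put $h=h_K$. We perturb $h$ to $(1+tg)h$, and let $\xi_t$ be a best center of the
resulting body. The identity
$$
h-\langle\tfrac12\xi_t,\cdot\rangle
=\tfrac12\big[(1+tg)h-\langle\xi_t,\cdot\rangle\big]+\tfrac12\big[(1-tg)h\big]
$$
and the concavity of $s\mapsto s^p/p$ lead to an inequality from which $\xi_t$ has disappeared. It
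is an equality at $t=0$, and its derivative there is the equation we want
(Proposition~\ref{prop-EL}). We never need the center to be unique, interior, or continuous in $K$.
The only tools from convex geometry are the three textbook facts in Section~\ref{sec-prep}.

To our knowledge, this way of deriving the equation is new. The principle behind it is familiar: a
concave function that is touched from below by a differentiable function is differentiable at the
point of contact, as in the envelope theorem of Benveniste and Scheinkman \cite{BS}. Multiplicative
perturbations of support functions are standard in the logarithmic problem, see \cite{BLYZ}. The
estimate in Section~\ref{sec-neg} is adapted from Section~9 of \cite{BBCY}, with John's ellipsoid
replacing the Blaschke-Santal\'o inequality. The reduction in Section~\ref{sec-sub} is that of
Section~11 of \cite{BBCY}, with a cross-polytope replacing a simplex.

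The proof of Theorem~\ref{thm-neg} is complete at the end of Section~\ref{sec-neg}. The last two
sections concern only Theorem~\ref{thm-pos}.

\section{Preparation}
\label{sec-prep}

We use the following classical results, see Section~1.8, Section~10.12 and Lemma~7.5.3 of
\cite{Sch}, respectively.

\smallskip
\noindent\emph{Blaschke's selection theorem.} A bounded sequence of convex bodies has a subsequence
that converges to a compact convex set, in the sense that the support functions converge uniformly
on $\sfe$. The volumes then converge as well.

\smallskip
\noindent\emph{John's theorem.} A convex body $K$ contains a unique ellipsoid $E$ of largest
volume. If $E$ is centered at $o$, then $K\subset nE$.

\smallskip
\noindent\emph{Alexandrov's formula.} Let $K$ be a convex body, let $\psi:\sfe\to\R$ be continuous,
and let $K_t=\{x:\langle x,u\rangle\le h_K(u)+t\psi(u)\text{ for all }u\in\sfe\}$. Then
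\begin{equation}
\label{alex}
\frac d{dt}V(K_t)\Big|_{t=0}=\int_{\sfe}\psi\,dS_K .
\end{equation}
This is usually stated for $o\in\inte K$. The position of $o$ is irrelevant, because a translation
of $K$ translates every $K_t$ by the same vector.

\smallskip
Let $B^n$ be the unit ball and $\kappa_n=V(B^n)$. If $E=TB^n$ with $T\in{\rm GL}(n)$, then $1/h_E$
is the radial function of $T^{-t}B^n$. Computing the volume of the latter in polar coordinates gives
\begin{equation}
\label{polar}
\int_{\sfe}h_E^{-n}\,d\HH=\frac{n\kappa_n^2}{V(E)} .
\end{equation}
If the longest semi-axis of $E$ has length $R$ and direction $v\in\sfe$, then $\pm Rv\in E$, so
\begin{equation}
\label{axis}
h_E(u)\ge R\,|\langle u,v\rangle|\quad\text{for }u\in\sfe.
\end{equation}

\section{The energy and its optimal centers}
\label{sec-energy}

In Sections~\ref{sec-energy}--\ref{sec-EL}, we fix $p<1$ with $p\ne0$, a closed subgroup $G$ of
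$O(n)$, and a non-zero finite $G$-invariant Borel measure $\mu$ on $\sfe$. If no symmetry is
required, $G$ is the trivial group. The function
$$
\varphi(s)=s^p/p,\qquad s\ge0,
$$
with $\varphi(0)=-\infty$ if $p<0$, is increasing and concave, and it is continuous as a map into
$[-\infty,\infty)$. We put $\Phi_\infty=0$ if $p<0$, and $\Phi_\infty=\infty$ if $p>0$.

Let $\KG$ be the class of $G$-invariant convex bodies, and let $F$ be the subspace of the points
fixed by $G$. For $K\in\KG$, the center of John's ellipsoid lies in $F\cap\inte K$, by uniqueness.
For $\xi\in K\cap F$ we define
$$
\Phi(K,\xi)=\int_{\sfe}\varphi(h_{K-\xi})\,d\mu,
\qquad
\Phi(K)=\sup_{\xi\in K\cap F}\Phi(K,\xi).
$$
A point of $K\cap F$ where the supremum is attained is an \emph{optimal center} of $K$.

\begin{lemma}
\label{lem-energy}
Let $K,M\in\KG$.
\begin{itemize}
\item[(i)] $K$ has an optimal center, and $-\infty<\Phi(K)<\Phi_\infty$.
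\item[(ii)] $\Phi(sK+z)=s^p\Phi(K)$ for $s>0$ and $z\in F$.
\item[(iii)] If $K\subset M$, then $\Phi(K)\le\Phi(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
The integrand is continuous in $\xi$ and at most $\varphi(\diam K)$. By Fatou's lemma,
$\Phi(K,\cdot)$ is upper semicontinuous, so it has a maximum on the compact set $K\cap F$. This
maximum is at most $\varphi(\diam K)\mu(\sfe)<\Phi_\infty$, and $\Phi(K,\xi)$ is finite for
$\xi\in F\cap\inte K$. This proves (i). Statements (ii) and (iii) follow from the homogeneity and
the monotonicity of $\varphi$.
\end{proof}

\section{The existence of an extremal body}
\label{sec-exist}

We call $K\in\KG$ \emph{extremal} if it has volume one, it minimizes $\Phi$ among the bodies of
volume one in $\KG$, and $o$ is an optimal center of $K$.

\begin{prop}
\label{prop-exist}
An extremal body exists, provided that
\begin{equation}
\label{coercive}
\lim_{m\to\infty}\int_{\sfe}\varphi(h_{E_m})\,d\mu=\Phi_\infty
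\end{equation}
for every sequence of ellipsoids $E_m$ centered at $o$ with $V(E_m)\ge n^{-n}$ and
$\diam E_m\to\infty$.
\end{prop}

\begin{proof}
Take bodies $K_m\in\KG$ of volume one such that $\Phi(K_m)$ is non-increasing and tends to the
infimum. After translations by vectors of $F$, their John ellipsoids $E_m$ are centered at $o$.
Then $E_m\subset K_m\subset nE_m$, so $V(E_m)\ge n^{-n}$ and
$$
\int_{\sfe}\varphi(h_{E_m})\,d\mu\le\Phi(K_m,o)\le\Phi(K_1)<\Phi_\infty .
$$
By \eqref{coercive}, the sequence $\{E_m\}$ is bounded, and hence so is $\{K_m\}$. Passing to a
subsequence, we may suppose that $K_m$ tends to some $K\in\KG$ of volume one.

Translating all these bodies by one vector of $F$, we may also suppose that $o\in\inte K$. For
$s\in(0,1)$ and large $m$ we then have $sK\subset K_m$, and so $s^p\Phi(K)\le\Phi(K_m)$ by
Lemma~\ref{lem-energy}. Letting $m\to\infty$ and then $s\to1$ shows that $K$ is a minimizer.
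Finally, we translate $K$ so that one of its optimal centers is $o$.
\end{proof}

\section{The variational formula}
\label{sec-EL}

\begin{prop}
\label{prop-EL}
Let $K$ be extremal, and let $h=h_K$. Then $\lambda=\frac1n\int_{\sfe}h^p\,d\mu$ is positive and
finite, and
\begin{equation}
\label{EL}
h^p\,d\mu=\lambda\,h\,dS_K .
\end{equation}
If in addition $\mu(\{h=0\})=0$, then $\mu=S_{M,p}$ for the $G$-invariant body
$M=\lambda^{\frac1{n-p}}K\in\mathcal K_0^n$.
\end{prop}

\begin{proof}
We have $\lambda=\frac pn\Phi(K)$, which is finite by Lemma~\ref{lem-energy}~(i). It is positive:
if $p<0$ because $h$ is bounded, and if $p>0$ because $\Phi(K)\ge\Phi(K,z)>0$ for
$z\in F\cap\inte K$.

Let $g:\sfe\to\R$ be continuous and $G$-invariant. For real $t$ with $|t|\max|g|\le\frac12$, put
$$
K_t=\{x\in\R^n:\langle x,u\rangle\le(1+tg(u))h(u)\text{ for all }u\in\sfe\}.
$$
Then $K_0=K$ and $\frac12K\subset K_t\subset2K$, and $K_t\in\KG$. Let $\xi_t$ be any optimal center
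of $K_t$. Then $\xi_t/2\in K\cap F$, and $h_{K_t}\le(1+tg)h$ implies
$$
h_{K-\xi_t/2}\ \ge\ \tfrac12\,h_{K_t-\xi_t}+\tfrac12\,(1-tg)h .
$$
Both terms on the right are non-negative. We apply the increasing concave function $\varphi$ and
integrate, which gives
$$
2\Phi(K)\ \ge\ 2\Phi(K,\xi_t/2)\ \ge\ \Phi(K_t)+\int_{\sfe}(1-tg)^p\varphi(h)\,d\mu .
$$
The body $V(K_t)^{-1/n}K_t$ has volume one, so $\Phi(K_t)\ge V(K_t)^{p/n}\Phi(K)$ by the minimality
of $K$ and Lemma~\ref{lem-energy}~(ii). Therefore
\begin{equation}
\label{key}
2\Phi(K)\ \ge\ V(K_t)^{p/n}\,\Phi(K)+\int_{\sfe}(1-tg)^p\varphi(h)\,d\mu .
\end{equation}

Since $o$ is an optimal center of $K$, equality holds in \eqref{key} at $t=0$. The right-hand side
is differentiable at $t=0$. For the first term this is \eqref{alex} with $\psi=gh$. For the second
it follows by dominated convergence, as $\varphi(h)$ is $\mu$-integrable and $g$ is bounded. The
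derivative must vanish, that is,
$$
\lambda\int_{\sfe}gh\,dS_K=\int_{\sfe}g\,h^p\,d\mu .
$$
The finite measures $h\,dS_K$ and $h^p\,d\mu$ are $G$-invariant, so neither integral changes when
an arbitrary continuous $g$ is replaced by its average over $G$. Hence the identity holds for all
continuous $g$, which proves \eqref{EL}.

Dividing \eqref{EL} by $h^p$ shows that $\mu$ and $\lambda S_{K,p}=S_{M,p}$ agree on $\{h>0\}$. As
$p<1$, the measure $S_{M,p}$ vanishes on $\{h=0\}$, and the last statement follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-neg}}
\label{sec-neg}

The measure $\mu$ is finite because $\frac n{n+p}>1$. We check \eqref{coercive}. Let $E$ be an
ellipsoid centered at $o$ with $V(E)\ge n^{-n}$, let $R$ and $v$ be as in \eqref{axis}, and put
$$
\Xi=\{u\in\sfe:|\langle u,v\rangle|\le R^{-1/2}\}.
$$
Outside $\Xi$ we have $h_E\ge R^{1/2}$. On $\Xi$ we use H\"older's inequality with the exponents
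$\frac n{|p|}$ and $\frac n{n+p}$, followed by \eqref{polar}. This gives
$$
\int_{\sfe}h_E^p\,d\mu\ \le\ R^{p/2}\mu(\sfe)+
\big(n^{n+1}\kappa_n^2\big)^{\frac{|p|}n}
\left(\int_\Xi f^{\frac n{n+p}}\,d\HH\right)^{\frac{n+p}n}.
$$
The measure $\HH(\Xi)$ depends only on $R$ and tends to zero as $R\to\infty$. Since
$f^{\frac n{n+p}}$ is integrable, the right-hand side tends to zero, uniformly in $v$. Thus
\eqref{coercive} holds.

Proposition~\ref{prop-exist} now provides an extremal body $K$. As $p<0$ and
$\int h_K^p\,d\mu<\infty$, we have $\mu(\{h_K=0\})=0$. By Proposition~\ref{prop-EL}, a dilate of
$K$ is a $G$-invariant solution. \qed

\section{Proof of Theorem~\ref{thm-pos} when the support spans $\R^n$}
\label{sec-pos}

The continuous function $v\mapsto\int|\langle u,v\rangle|^p\,d\mu(u)$ is positive on $\sfe$, so it
has a positive minimum $c$. By \eqref{axis}, we have $\int h_E^p\,d\mu\ge cR^p$, which gives
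\eqref{coercive}. Let $K$ be an extremal body, and let $X=\{h_K=0\}$. By
Proposition~\ref{prop-EL}, it is enough to show that $\mu(X)=0$.

Choose $z\in F$ and $r>0$ with $z+rB^n\subset K$. For $s\in(0,1)$, we have $sz\in K\cap F$ and
$h_{K-sz}\ge(1-s)h_K+sr$. Integrating separately over $X$ and its complement yields
$$
\Phi(K)\ge\Phi(K,sz)\ge(1-s)^p\Phi(K)+\varphi(sr)\mu(X).
$$
As $(1-s)^p\ge1-s$, it follows that $\mu(X)\le p\,r^{-p}\Phi(K)\,s^{1-p}$. We conclude by letting
$s\to0$. \qed

\section{Proof of Theorem~\ref{thm-pos} when the support lies in a hyperplane}
\label{sec-sub}

Now $L\ne\R^n$, and the positive hull of $\supp\mu$ lies in a closed half-space of $L$. So some
$w\in L$ satisfies $\langle w,\cdot\rangle\ge0$ on $\supp\mu$ and
$\int\langle w,u\rangle\,d\mu(u)>0$. Both properties survive averaging $w$ over $G$. Hence there is
a unit vector $e_1\in L\cap F$ such that
$$
\supp\mu\subset L^+:=N+[0,\infty)e_1,\qquad\text{where }N=L\cap e_1^\bot .
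$$
Let $e_2,\dots,e_d$ be an orthonormal basis of $L^\bot$; note that $d\ge2$. Let $H$ be the finite
group of the orthogonal maps that fix $N$ pointwise and permute $\pm e_1,\dots,\pm e_d$. Since $G$
fixes every $e_i$, it commutes with $H$, and $GH$ is a closed subgroup of $O(n)$. Choose
$A_1={\rm Id},A_2,\dots,A_{2d}\in H$ that send $e_1$ to the $2d$ vectors $\pm e_i$.

For a finite measure $\sigma$ on $\sfe$, let $\bar\sigma$ be the sum of its images under
$A_1,\dots,A_{2d}$. If $\sigma$ is concentrated on $L^+$, then $\bar\sigma$ is $H$-invariant,
because the restriction of $A\in H$ to $L$ depends only on $Ae_1$. In this case we also have
\begin{equation}
\label{recover}
\bar\sigma=\sigma\ \text{ on }L^+\setminus N,\qquad\bar\sigma=2d\,\sigma\ \text{ on }N .
\end{equation}
The measure $\bar\mu$ is $GH$-invariant and its support spans $\R^n$. By Section~\ref{sec-pos},
$\bar\mu=S_{M,p}$ for a $GH$-invariant $M\in\mathcal K_0^n$. We define
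$$
D=\{x\in\R^n:\langle x,e_1\pm e_i\rangle\ge0\text{ for }i=2,\dots,d\},\qquad K=M\cap D .
$$
The cones $A_jD$ tile $\R^n$, so $M=\bigcup_jA_jK$. Thus $K\in\mathcal K_0^n$, and $K$ is
$G$-invariant. We claim that $\sigma=S_{K,p}$ equals $\mu$.

The measure $\sigma$ is the image under $\nu_K$ of $\langle x,\nu_K(x)\rangle^{1-p}\,d\HH(x)$. This
density vanishes almost everywhere on $K\cap\partial D$, as $D$ is a cone with apex $o$. Hence
$\sigma$ is the part of $S_{M,p}$ that comes from $\partial M\cap\inte D$. The hyperplanes bounding
$D$ are hyperplanes of symmetry of $M$. They therefore meet $\inte M$, and meet $\partial M$ in sets
of $\HH$-measure zero. It follows that $\bar\sigma=S_{M,p}=\bar\mu$.

Let $u$ be an exterior unit normal of $M$ at a point $x\in\partial M\cap\inte D$, and let
$a=e_1\pm e_i$ with $i\ge2$. The mirror image $x-\langle x,a\rangle a$ lies in $M$, and
$\langle x,a\rangle>0$, so $\langle a,u\rangle\ge0$. Thus $\sigma$ is concentrated on $D$. Since
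$\sigma\le\bar\sigma=\bar\mu$, it is concentrated on $D\cap\bigcup_jA_jL^+=L^+$. Applying
\eqref{recover} to both $\sigma$ and $\mu$, we obtain $\sigma=\mu$. \qed

\end{document}
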